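# Greedy permutations from nearest-neighbor queries: a pigeonhole proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled, Kumar, Mount and Raichel showed that farthest-point probing with a nearest-neighbor oracle finds, after $O(k)$ queries, a cover of an unknown set in $\mathbb R^d$ whose radius is at most the optimal $k$-center radius. We prove this theorem, for the same algorithm, using only the pigeonhole principle and the triangle inequality. The proof works in every norm and gives an explicit constant. We also give a short proof of their other theorem, on convex-hull membership.

## 1. The theorem and previous work

Let $|\cdot|$ be a norm on $\mathbb R^d$. An unknown nonempty compact set $P$, possibly infinite, lies in a known compact domain $D$. Given a query point, an oracle returns a nearest point of $P$. All ties are broken arbitrarily.

**The algorithm GreedyPermutNN [1].** Start with any $q_0\in D$. For $i=0,1,2,\dots$:

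1. Query $q_i$ and let $p_i$ be the answer. Put $G_i=\{p_0,\dots,p_i\}$.
2. Let $D_i$ be $D$ minus the open balls $\{x:|x-q_h|<|p_h-q_h|\}$ for $h\le i$.
3. Let $q_{i+1}$ be a point of $D_i$ farthest from $G_i$, and put $r_{i+1}=\operatorname{dist}(q_{i+1},G_i)$.

The output is the sequence $p_0,p_1,\dots$, from which repetitions may be deleted.

Let $\rho_k$ be the least radius for which $k$ closed balls cover $P$. We allow arbitrary centers. Requiring centers in $P$ would only increase $\rho_k$.

**Theorem 1** ([1, Theorem 3.2], here for any norm and with an explicit constant). *Let $c=81^d$. For every $k\ge1$, every point of $P$ is within distance $\rho_k$ of $\{p_0,\dots,p_{ck}\}$.*

*Each iteration makes one oracle call. In the computational setting of [1] (Euclidean norm, fixed $d$, and $D=[0,1]^d$), the first $i$ iterations take time polynomial in $i$.*

Compactness serves only to ensure that nearest and farthest points exist. The proof applies equally to any run of the algorithm on bounded sets.

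Numbering and comparisons refer to the arXiv version of [1]. One display in its Section 3.1 gives the removed ball the radius $r_i$. This is a misprint: with $D=[0,1]$, $P=\{0,\frac12,1\}$ and $q_0=0$, the point $\frac12$ would never be found. We use the radius $|p_i-q_i|$, as do the initialization, the analysis and Section 3.3 of [1].

### Previous proofs

The only proof of the full theorem that I know is the original one. It proceeds as follows.

- It surrounds each optimal center with cones of angular diameter $\pi/12$.
- It splits the queries in each cone into near and far ones, and bounds the near ones by packing.
- It bounds the far ones by analyzing how a ball disconnects a cone. The general case of this calculation is omitted.
- It reduces the resulting constant-factor approximation to the radius $\rho_k$ by a separate lemma on covering radii.

Black and So [2] recently gave a short treatment of exact reconstruction, which is the case $k=|P|=n$ and $\rho_k=0$. Their algorithm is different, and uses $2\kappa n$ queries, where $\kappa$ is the kissing number of the norm. Its analysis charges each round to a discovered point or a certified Voronoi cell, so it gives no bound in terms of $k$. Their $\Omega(\kappa n)$ lower bound shows that $c$ must be exponential in $d$ for general domains.

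### What is new

The main contribution is the proof in Section 2. It has no cones, angles or near/far cases, and it reaches the radius $\rho_k$ directly.

The idea is to record each query by the position of its answer and by the vector $(q_i-p_i)/r_i$. We divide by $r_i$ because the $r_i$ are monotone, whereas the lengths $|q_i-p_i|$ need not be. Any two queries with similar records then force the desired bound.

Combining farthest-point selection with the pigeonhole principle goes back to Gonzalez [3]. The special case of inequality (1) below in which $p_i=p_j$ and $u_i,u_j$ are unit vectors appears in the proof of [2, Lemma 2.2].

## 2. Proof of Theorem 1

Four facts are immediate from the algorithm.

- **(a)** Every point of $P$ is within $r_{i+1}$ of $G_i$, because the removed balls miss $P$.
- **(b)** $r_1\ge r_2\ge\cdots$, because $D_i$ shrinks and $G_i$ grows.
- **(c)** $|q_i-p_i|\le r_i$ for $i\ge1$, because $G_{i-1}\subseteq P$.
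- **(d)** If $i<j$, then $|q_i-p_i|\le|q_i-q_j|$ and $r_j\le|q_j-p_i|$, because $q_j\in D_i$ and $p_i\in G_{j-1}$.

Put $\rho=\rho_k$. By (a) and (b), it suffices to find $j\le ck+1$ with $r_j\le\rho$.

**Pigeonhole.** Cover $P$ by $k$ balls of radius $\rho$. One of them, with center $o$, contains $p_i$ for more than $c$ of the indices $i=1,\dots,ck+1$. Let $B$ be the closed unit ball. For these indices, (c) lets us write

$$p_i=o+\rho v_i,\qquad q_i=p_i+r_iu_i,\qquad u_i,v_i\in B .$$

The sets $(u_i,v_i)+\frac18(B\times B)$ all lie in $\frac98(B\times B)$, whose volume is $9^{2d}=c$ times that of each of them. So two of them intersect, and there are $i<j$ with

$$|u_j-u_i|\le\tfrac14,\qquad |v_j-v_i|\le\tfrac14 .$$

**Triangle inequality.** By (b), the point $z=p_i+r_ju_i$ lies on the segment from $p_i$ to $q_i$. Hence, by (d),

$$|z-p_i|\;=\;|q_i-p_i|-|q_i-z|\;\le\;|q_i-q_j|-|q_i-z|\;\le\;|q_j-z| .\tag{1}$$

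Now $q_j-z=\rho(v_j-v_i)+r_j(u_j-u_i)$ has norm at most $(\rho+r_j)/4$. By (d) and (1),

$$r_j\;\le\;|q_j-p_i|\;\le\;|q_j-z|+|z-p_i|\;\le\;2|q_j-z|\;\le\;\frac{\rho+r_j}{2}.\tag{2}$$

Thus $r_j\le\rho$, which proves the covering statement.

**Running time.** As in [1], this is a routine arrangement computation. We use the real RAM with roots of bounded-degree polynomials. The point $q_{i+1}$ is found by maximizing $s$ subject to

$$x\in[0,1]^d,\qquad |x-q_h|^2\ge|p_h-q_h|^2,\qquad |x-p_h|^2\ge s\qquad(0\le h\le i).$$

These are $O(i+1)$ inequalities of degree at most two in the $d+1$ variables $(s,x)$.

For $m$ polynomials of bounded degree in a fixed number of variables, cylindrical algebraic decomposition [4, Chapters 5 and 11] takes $m^{O(1)}$ operations. It produces a sample point in each cell of a partition of space such that every polynomial has constant sign on each cell, and each cell projects onto a point or an open interval of the first axis. A cell containing a maximizer is entirely feasible, so $s$ is constant on it. Hence the feasible sample point with the largest $s$ is a maximizer. ∎

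## 3. Two by-products

Theorem 1 is now proved. The same argument gives two further results.

### Exact reconstruction

The kissing number $\kappa$ is the largest number of unit vectors with pairwise distances at least $1$.

**Corollary 2.** *If $|P|=n$, then $r_{(\kappa+1)n}=0$. So after $(\kappa+1)n$ queries the algorithm has found all of $P$, and can certify this without knowing $n$.*

*Proof.* Let $N=(\kappa+1)n$ and suppose $r_N>0$. Some point $p$ occurs at least $\kappa+2$ times among $p_0,\dots,p_N$. At each occurrence $i$ after the first, we have $p\in G_{i-1}$, so $u_i=(q_i-p)/r_i$ is a unit vector.

Inequality (1) used only (b) and (d). For two such occurrences $i<j$, it reads $r_j\le r_j|u_j-u_i|$. This gives $\kappa+1$ unit vectors with pairwise distances at least $1$, a contradiction. Finally, $r_N$ is computed from the first $N$ answers. ∎

This improves the bound of $2\kappa n$ queries in [2], although the algorithm there has a better bound on rounds of adaptivity.

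### Approximate oracles

Suppose the oracle guarantees only $|q_i-p_i|\le(1+\varepsilon)\operatorname{dist}(q_i,P)$. Following [1, Section 3.3], remove balls of radius $(1-\varepsilon)|q_i-p_i|$. Let $P$ be finite with minimum interpoint distance $\mu$, and let $\Phi=\operatorname{diam}(D_0)/\mu$. The following bound is sketched in [1].

**Corollary 3.** *For $0<\varepsilon\le\frac12$, the first $2^{O(d)}k(1+\log_{1/\varepsilon}\Phi)$ answers cover $P$ within distance $\rho_k$.*

*Proof.* Facts (a) and (b) and the second half of (d) still hold. Now $|u_i|\le1+\varepsilon\le\frac32$, and the right side of (1) gains the term $\varepsilon|q_i-p_i|\le\frac32\varepsilon r_i$.

For any $t\ge1$, apply the pigeonhole step to the indices $t,\dots,t+c'k$, with $\frac1{40}$ in place of $\frac14$ and a suitable $c'=2^{O(d)}$. Then (2) becomes

$$r_j\le\frac{\rho_k+r_j}{20}+\frac32\varepsilon r_i .$$

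So either $r_j\le\rho_k$ or $r_j\le\frac53\varepsilon r_i\le\varepsilon^{1/4}r_i$. Hence $r_{t+c'k}\le\max(\rho_k,\varepsilon^{1/4}r_t)$.

Since $r_1\le\Phi\mu$, after more than $4\log_{1/\varepsilon}\Phi$ such blocks the radius is at most $\rho_k$ or less than $\mu$. In the second case, (a) shows that all of $P$ has been found. ∎

## 4. The convex-hull theorem

The other theorem of [1] is independent of Theorem 1. Its original proof analyzes a Frank–Wolfe iteration in epochs, adapts it to approximate extremal queries, and simulates those by distant nearest-neighbor queries.

Blum, Har-Peled and Raichel [5, Remark 2.7] observed that, with direct access to $P$, Novikoff's perceptron analysis [6] can replace the first step. We apply that analysis to the error-diffusion iteration (see [7]), which calls a nearest-neighbor oracle directly. This removes the other two steps as well.

In this section the norm is Euclidean and, as in Section 4 of [1], queries may lie anywhere in $\mathbb R^d$.

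**Theorem 4** ([1, Theorem 4.6]). *Let $\Delta=\operatorname{diam}P$, and suppose we know $\Delta'$ with $\Delta\le\Delta'\le\alpha\Delta$ for a constant $\alpha$. Let $0<\varepsilon\le1$ and $T=\lceil9\alpha^2/\varepsilon^2\rceil$. Given a point $q$, one can use $T$ queries to a $(1+1/T)$-approximate nearest-neighbor oracle to answer* In *if $q\in\operatorname{conv}P$, and* Out *if $\operatorname{dist}(q,\operatorname{conv}P)>\varepsilon\Delta$.*

*Proof.* Translate so that $q=0$. Put $x_0=0$ and $x_{t+1}=x_t-a_t$, where $a_t\in P$ is the oracle's answer to $x_t$. Answer In exactly when $|x_T|\le3\sqrt T\Delta'$.

If the answer is In, then $-x_T/T$ is an average of points of $P$ with norm at most $3\alpha\Delta/\sqrt T\le\varepsilon\Delta$. So $\operatorname{dist}(q,\operatorname{conv}P)\le\varepsilon\Delta$.

If $0\in\operatorname{conv}P$, then every $p\in P$ has $|p|\le\Delta$, and for each $t$ some $p\in P$ has $\langle x_t,p\rangle\ge0$. Therefore

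$$|x_{t+1}|^2\le(1+1/T)^2\,|x_t-p|^2\le(1+1/T)^2\,(|x_t|^2+\Delta^2).$$

By induction, $|x_t|^2\le(1+1/T)^{2t}\,t\Delta^2$. Thus $|x_T|^2\le9T\Delta^2$, and the answer is In. ∎
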